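\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\tod}{\xrightarrow{d}}
\newcommand{\toP}{\xrightarrow{P}}

\title{Extreme Kaplan--Meier integrals under heavy censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extreme Kaplan--Meier integrals estimate tail characteristics from the $k$ largest observations of a right-censored sample. Bladt and Rodionov decomposed them into a conditionally i.i.d.\ average and a negligible remainder. Their moment condition requires, for the Hill and moment estimators, that the proportion $p$ of uncensored extremes exceed $1/2$. We drop this condition and determine the exact order of the remainder. The upper bound is non-asymptotic and distribution-free, and the matching lower bound leads to a necessary and sufficient condition for the decomposition. For regularly varying integrands we then find the limit law for every $p\in(0,1]$ and in all max-domains of attraction. Past a critical index it is an explicit non-normal functional of a marked Poisson process. This settles a conjecture of Beirlant, Worms and Worms: their estimator is asymptotically normal for $p=1/2$, whereas for $p<1/2$ it has the predicted rate $k^{-p}$ but a non-normal limit. The censored moment estimator is shown to be consistent for every $p>0$, and its distributional expansion is derived.
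\end{abstract}

\section{Introduction}

Large insurance claims take the longest to settle, and long lifetimes are the likeliest to outlast a study. Censoring is therefore often strongest in the part of a sample from which the tail is estimated. Its severity is measured by the limiting proportion $p$ of uncensored observations among the extremes, and values $p\le1/2$ occur in practice \cite{bww}.

The standard correction for censoring is to integrate against the Kaplan--Meier estimator, for which central limit theory was developed in \cite{gill,stute,akritas}. Bladt and Rodionov \cite{br} carried this over to the $k$ largest normalized order statistics. Their central result \cite[Theorem 3.1]{br} writes the extreme Kaplan--Meier (EKM) integral of a continuous, eventually monotone function $\varphi$ as a conditionally i.i.d.\ average plus a remainder of smaller order than $k^{-1/2}$. It assumes regularly varying event and censoring tails, with extreme value indices $\gamma_F$ and $\gamma_G$, and
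\begin{equation}\label{brcond}
\int_1^\infty\varphi(x)^2x^{1/\gamma_G-1/\gamma_F-1+\varepsilon}\dd x<\infty\quad\text{for some }\varepsilon>0.
\end{equation}
For $\varphi=\log$ this says that $p=\gamma_G/(\gamma_F+\gamma_G)>1/2$.

Our main result is Theorem~\ref{Tkey}, which gives the exact order of that remainder when \eqref{brcond} is replaced by the existence of the integral being estimated. The other contributions are the following.
\begin{enumerate}
\item Theorem~\ref{Tiff} gives a necessary and sufficient condition for the decomposition. When it fails, no other additive approximation works either.
\item Asymptotic normality is proved without regular variation (Theorem~\ref{Tclt}). Consistency is proved under a first moment assumption and an optimal condition on the censoring (Theorem~\ref{Tcons}).
\item Theorem~\ref{Tlimit} gives the limit law for all $p\in(0,1]$, and Corollary~\ref{Cnormal} says exactly when it is normal.
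\item Corollaries~\ref{Chill} and~\ref{Cbww} treat Hill-type estimators for $p\le1/2$ and settle the conjecture in \cite[Remark 3]{bww}. Theorem~\ref{Tmoment} removes the restriction $p>1/2$ for the moment estimator, a question left open in \cite{br}.
\end{enumerate}

Kaplan--Meier versions of the Hill estimator originate in \cite{ww}. Beirlant, Worms and Worms \cite{bww} proved asymptotic normality for a family of such estimators when an index $\kappa$, equal to $p$ in the Hill case, exceeds $1/2$. They conjectured that normality persists for $\kappa\le1/2$ at a slower rate, presumably $k^{-p}$ in the Hill case with $p<1/2$. Bladt and {\O}hlenschl{\ae}ger \cite{bo} obtained functional convergence of the EKM estimator on compact sets. They also proved consistency of the censored Hill estimator for all $p$, with both tails regularly varying, through an inequality of Mauro \cite{mauro}; our consistency proof uses the same inequality. Multivariate extremes are treated in \cite{bladt}. Other estimators of the index attain the rate $k^{-1/2}$ for every $p$, notably the ratio estimators of \cite{efg} and the powered and truncated Nelson--Aalen estimator of \cite{ngm}. The latter paper records that Gaussian theory for the unmodified product-limit integrals is available only for $p>1/2$. We know of no earlier limit law for the estimators of \cite{ww,br} with $p\le1/2$, or for those of \cite{bww} with $\kappa\le1/2$.

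Our proofs start from the martingale representation of Gill \cite{gill}, which Akritas \cite{akritas} applied to Kaplan--Meier integrals. Describing a non-normal limit through the Poisson limit of the largest observations is classical for complete data \cite{lwz,chm}. The extremes of censored and uncensored lifetimes are studied in \cite{mr}.

\medskip
\textit{Organisation of the paper.} Section~\ref{sec2} fixes the notation. Section~\ref{sec3} treats the decomposition, Section~\ref{sec4} the limit laws, and Section~\ref{sec5} estimators of the extreme value index. The proofs are collected in Appendices~\ref{appA}--\ref{appC}.

\section{Preliminaries and setting}\label{sec2}

\subsection{Random censoring}

Let $\{X_i\}_{i=1}^n$ and $\{Y_i\}_{i=1}^n$ be independent i.i.d.\ samples with cdfs $F$ and $G$. We observe $Z_i=\min(X_i,Y_i)$, with cdf $H$, and $\delta_i=\mathbf 1(X_i\le Y_i)$. For a cdf $F$ write $\bar F=1-F$, let $\tau_F$ be its right endpoint, and put $U_F(y)=\inf\{x:F(x)\ge1-1/y\}$ and $\bar F^t(x)=\bar F(xt)/\bar F(t)$. Throughout, $\tau_F\le\tau_G$, and $F,G$ have no atoms in $[t_0,\tau_F]$ for some $t_0<\tau_F$.

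As in \cite[Section 5]{br}, we pass to the Pareto scale. Write $Z_i=U_H(\xi_i)$ with i.i.d.\ standard Pareto $\xi_i$. Let $V_j=\xi_{n-j+1,n}/\xi_{n-k,n}$, so that $V_1>\dots>V_{k+1}=1$, and let $d_j$ be the censoring indicator attached to $V_j$. For $s>1/\bar H(t_0)$ and $y\ge1$ set
\[
\bar F_s(y)=\frac{\bar F(U_H(sy))}{\bar F(U_H(s))},\qquad \bar G_s(y)=\frac{\bar G(U_H(sy))}{\bar G(U_H(s))},\qquad\text{so that}\quad \bar F_s(y)\bar G_s(y)=\frac1y .
\]
By the Markov property of order statistics, given $\xi_{n-k,n}=s$ the pairs $(V_j,d_j)_{j\le k}$ form an ordered i.i.d.\ censored sample from $(F_s,G_s)$. We denote this conditional law by $\pr_{k,s}$. The two cumulative hazards are nondecreasing and add up to $\log y$. Hence $\Lambda_s=-\log\bar F_s$ satisfies
\[
\Lambda_s(\dd y)=\pi_s(y)\,y^{-1}\dd y,\qquad 0\le\pi_s\le1,
\]
where $\pi_s(y)$ is the probability that an observation at $y$ is uncensored.

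The EKM estimator $\F$ and its successive values are
\[
\bar\F(y)=\prod_{i\le k:\,V_i\le y}\Big(1-\frac{d_i}i\Big),\qquad P_j=\prod_{i=j+1}^k\Big(1-\frac{d_i}i\Big),\quad 0\le j\le k.
\]
For a measurable family $\psi=(\psi_s)$ with $\psi_s\in L^1(F_s)$, the EKM integral and its target are
\[
S_{k,n}(\psi)=\int\psi_s\dd\F,\qquad m_s=\int\psi_s\dd F_s,\qquad s=\xi_{n-k,n}.
\]
This includes the generalized integrals of \cite{br}. The standard integral $S_{k,n}(\varphi)$ corresponds to
\begin{equation}\label{standard}
\psi_s(y)=\varphi(u_s(y)),\qquad u_s(y)=U_H(sy)/U_H(s),
\end{equation}
and then $m_s=\int\varphi\dd F^t$ with $t=Z_{n-k,n}$.

Put $B_s(y)=\int_y^\infty\psi_s\dd F_s$ and $g_s=B_s-\bar F_s\psi_s$. On the Pareto scale, the summand of \cite{stute} and the remainder of \cite[Theorem 3.1]{br} read
\begin{align*}
W_s(y,d)&=\frac{d\,\psi_s(y)}{\bar G_s(y)}+(1-d)\,yB_s(y)-\int_1^yB_s(u)(1-\pi_s(u))\dd u,\\
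r_{k,n}&=S_{k,n}(\psi)-\frac1k\sum_{j=1}^kW_s(V_j,d_j).
\end{align*}

We write $k,s\to\infty$ for $\min(k,s)\to\infty$. A sequence $k=k_n$ is intermediate if $k\to\infty$ and $k/n\to0$, and then $k\xi_{n-k,n}/n\toP1$. So a limit in probability or in law under $\pr_{k,s}$ as $k,s\to\infty$ also holds unconditionally, with $s=\xi_{n-k,n}$, for every intermediate sequence. Since $\pi_s\le1$, we also have
\begin{equation}\label{epsn}
\bar F_{\xi_{n-k,n}}(k)/\epsilon_n\toP1,\qquad\text{where}\quad\epsilon_n=\bar F(U_H(n))/\bar F(U_H(n/k)).
\end{equation}

\subsection{Extreme value theory}

Let $h_\beta(z)=\int_1^zu^{\beta-1}\dd u$. The proportion $p$ is defined by the following condition, which is assumed only where stated.

\begin{condition}\label{CRV}
$\bar F\circ U_H$ is regularly varying with index $-p$, where $0<p\le1$.
\end{condition}

If $\bar F$ and $\bar G$ are regularly varying with indices $-1/\gamma_F$ and $-1/\gamma_G$, we say that \emph{both tails are heavy}. Condition~\ref{CRV} then holds with $p=\gamma_H/\gamma_F<1$, where $1/\gamma_H=1/\gamma_F+1/\gamma_G$. In general $p$ is the index $\alpha_F$ of \cite{br}. For $0<a<b$ and $f\in L^1[a,b]$, Condition~\ref{CRV} gives
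\begin{equation}\label{weak}
\int_a^bf(z)\pi_s(yz)\dd z\to p\int_a^bf(z)\dd z\quad\text{as }s\to\infty,\text{ uniformly in }y\ge1/a.
\end{equation}
Indeed, when $zf(z)$ is the indicator of an interval this is regular variation, and such $f$ span a dense subspace. We do not need $\pi_s$ to converge pointwise.

Suppose $F$ is in a max-domain of attraction with index $\gamma_F$, and $\tau_F>0$. Put $\gamma_+=\max(\gamma_F,0)$ and $\gamma_-=\min(\gamma_F,0)$. There is a positive function $q$, regularly varying with index $\gamma_-$ and tending to $\gamma_+$, such that
\begin{equation}\label{logU}
\frac{\log U_F(wx)-\log U_F(w)}{q(w)}\to h_{\gamma_-}(x),\qquad w\to\infty,
\end{equation}
locally uniformly in $x>0$. For each $\varepsilon>0$ the left side is $O(x^\varepsilon)$, uniformly in $x\ge1$ and large $w$. See \cite[Section 3.5 and Appendix B]{dehaan}.

\section{Extreme Kaplan--Meier integrals}\label{sec3}

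The size of the remainder is governed by the nonincreasing function
\[
\Psi_s(y)=\int_y^\infty|\psi_s|\dd F_s+\sup_{z\ge y}\bar F_s(z)|\psi_s(z)|,\qquad y\ge1,
\]
extended by $\Psi_s(y)=\Psi_s(1)$ for $y<1$. Define
\[
\rho_{k,s}^2=\int_0^1\Psi_s(ku)^2\,u\dd u,\qquad v_{k,s}^2=\frac1k\int_1^kg_s(y)^2\pi_s(y)\dd y .
\]
The second quantity is the usual asymptotic variance, truncated at the typical size of the largest observation. For the lower bound we use the following condition.

\begin{condition}\label{Cmon}
The $\psi_s$ are bounded on bounded intervals, uniformly in large $s$, and converge a.e.\ to a function $\psi_\circ$ that is not a.e.\ zero. For some $y_0$ and all large $s$, $\psi_s$ is monotone and of constant sign on $[y_0,\infty)$.
\end{condition}

\begin{theorem}[Exact order in the key decomposition]\label{Tkey}\leavevmode
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending on $\varepsilon$ alone, such that for all $F,G,\psi,k$ and $s$,
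\[
\pr_{k,s}\big(|r_{k,n}|>C_\varepsilon\,\rho_{k,s}\big)\le\varepsilon .
\]
\item[(ii)] Assume Condition~\ref{CRV} with $p<1$, and Condition~\ref{Cmon}. Then there is $c>0$ such that for all large $k$ and $s$,
\[
\pr_{k,s}\big(|r_{k,n}|>c\,\rho_{k,s}\big)\ge c .
\]
\end{enumerate}
\end{theorem}

Both parts apply when both tails are heavy and $\varphi\not\equiv0$ is continuous, eventually monotone and $F^t$-integrable. This is the setting of \cite[Theorem 3.1]{br} without \eqref{brcond}. For any given intermediate sequence it follows that $\sqrt k\,r_{k,n}\toP0$ if and only if $\sqrt k\,\rho_{k,\xi_{n-k,n}}\toP0$. For example, with Pareto tails and $\varphi=\log$, the remainder has exact order $k^{-p}\log k$ for every $p\in(0,1)$. Some censoring is needed in (ii), since $r_{k,n}=0$ for complete data.

The next result expresses the validity of the decomposition directly through $F$, $G$ and $\varphi$.

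\begin{theorem}[Necessary and sufficient condition]\label{Tiff}
Let both tails be heavy. Let $\varphi$ be continuous, eventually monotone and $F^t$-integrable for large $t$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sqrt k\,r_{k,n}\to0$ in $\pr_{k,s}$-probability as $k,s\to\infty$.
\item[(b)] The same holds for $\sqrt k\{S_{k,n}(\varphi)-\sum_{j\le k}w_{k,s}(V_j,d_j)\}$, for some measurable functions $w_{k,s}$.
\item[(c)] $\varphi(x)^2\,\bar F^t(x)/\bar G^t(x)\to0$ as $x,t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Put $\lambda=1/\gamma_G-1/\gamma_F$. By monotonicity, \eqref{brcond} gives $\varphi(x)^2x^{\lambda+\varepsilon}\to0$, and Potter's bounds then give (c). The joint limit in (a) implies the iterated limit stated in \cite{br}, so their theorem is recovered. The improvement is strict. For Pareto tails, $\varphi(x)=x^{-\lambda/2}(1+\log x)^{-1/2}$ satisfies (c), although the integral in \eqref{brcond} diverges even for $\varepsilon=0$.
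\end{remark}

\begin{theorem}[Asymptotic normality]\label{Tclt}
Along any sequence $(k,s)$ with $k\to\infty$, $0<v_{k,s}<\infty$ and $\rho_{k,s}/v_{k,s}\to0$,
\[
(S_{k,n}(\psi)-m_s)/v_{k,s}\tod\mathcal N(0,1).
\]
In the setting of Theorem~\ref{Tiff}, this applies as $k,s\to\infty$ to every nonconstant $\varphi$ satisfying (c).
\end{theorem}

For consistency, $\bar G$ need not be regularly varying. Let $F^\circ(x)=1-x^{-1/\gamma_F}$, $x\ge1$.

\begin{theorem}[Weak consistency]\label{Tcons}
Let $\bar F$ be regularly varying with index $-1/\gamma_F$, and let $k$ be intermediate. If $\epsilon_n\to0$, then $S_{k,n}(\varphi)\toP\int\varphi\dd F^\circ$ for every measurable, a.e.\ continuous $\varphi$ with $\int|\varphi|\dd F^t\to\int|\varphi|\dd F^\circ<\infty$. If $\epsilon_n\not\to0$, this fails for some bounded, continuous and monotone $\varphi$.
\end{theorem}

Under Condition~\ref{CRV} we have $\epsilon_n=k^{-p+o(1)}\to0$, however small $p$ is.

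\section{Limit laws in all max-domains of attraction}\label{sec4}

When the decomposition fails, the few largest observations are no longer negligible. To describe their effect we assume that the integrand is of extended regular variation.

\begin{condition}\label{CERV}
The $\psi_s$ are bounded on bounded intervals, uniformly in large $s$. There are $\beta<p$ and $a_s(y)>0$, with $\liminf_{s\to\infty}a_s(y)>0$ for each large $y$, such that
\[
\frac{\psi_s(yz)-\psi_s(y)}{a_s(y)}\to h_\beta(z)\quad\text{as }s,y\to\infty,\text{ locally uniformly in }z>0.
\]
\end{condition}

We put $\kappa=p-\beta>0$. Decreasing integrands are covered by changing the sign, and for $\beta>p$ the target $m_s$ would not exist. Section~\ref{sec5} verifies the condition for examples in each max-domain of attraction.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$. Let $\Delta_1,\Delta_2,\dots$ be i.i.d.\ Bernoulli$(p)$ marks, independent of the points. Define
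\[
\Pi_j=\lim_{N\to\infty}N^p\prod_{i=j+1}^N\Big(1-\frac{\Delta_i}i\Big)\quad(j\ge0),\qquad I_j=\int_{\Gamma_j}^{\Gamma_{j+1}}u^{-\beta-1}\dd u\quad(j\ge1).
\]
Since $\sum_i(\Delta_i-p)/i$ converges a.s., $\Pi_j$ exists and is positive for $j\ge1$. The variable $\Pi_0=(1-\Delta_1)\Pi_1$ has an atom of mass $p$ at zero. For $\kappa<1/2$ set
\begin{equation}\label{Theta}
\Theta=\lim_{N\to\infty}\Big\{\kappa\sum_{j=1}^N\Pi_jI_j-\Pi_N\Gamma_{N+1}^{-\beta}\Big\},\qquad
\Theta'=\lim_{N\to\infty}\Big\{\kappa\sum_{j=2}^N\Pi_{j-1}I_j-\Pi_N\Gamma_{N+1}^{-\beta}\Big\}.
\end{equation}
Lemma~\ref{Ltheta} shows that these limits exist a.s.\ and are neither constant nor normal.

The estimator $\F$ has total mass $1-P_0$. Placing the missing mass at the largest observation, as in \cite{efron}, gives the completed integral
\[
\tilde S_{k,n}(\psi)=S_{k,n}(\psi)+P_0\,\psi_s(V_1).
\]
The following joint limit describes both integrals.

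\begin{theorem}[Limit law for every censoring proportion]\label{Tlimit}
Assume Conditions~\ref{CRV} and~\ref{CERV}. As $k,s\to\infty$, we have $v_{k,s}=k^{-\min(\kappa,1/2)+o(1)}$ and
\[
\Big(\frac{\tilde S_{k,n}(\psi)-m_s}{v_{k,s}},\ \frac{P_0}{\bar F_s(k)},\ \frac{\psi_s(V_1)-\psi_s(k)}{a_s(k)}\Big)\tod\big(\zeta,\ \Pi_0,\ h_\beta(1/\Gamma_1)\big),
\]
where $\zeta$ is as follows.
\begin{enumerate}
\item[(i)] If $\kappa\ge1/2$, then $\zeta$ is standard normal and independent of $(\Gamma_j,\Delta_j)_{j\ge1}$. In this case $a_s(k)\bar F_s(k)=o(v_{k,s})$.
\item[(ii)] If $\kappa<1/2$, then $\zeta=\Theta/\sigma$ with $\sigma^2=p/(1-2\kappa)$. In this case $v_{k,s}\sim\sigma a_s(k)\bar F_s(k)/\kappa$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cnormal}
Assume also $p<1$, and fix a sequence with $k,s\to\infty$. Some affine normalization of $S_{k,n}(\psi)$ converges to $\mathcal N(0,1)$ under $\pr_{k,s}$ if and only if $\kappa\ge1/2$ and $\bar F_s(k)\psi_s(k)=o(v_{k,s})$.
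\end{corollary}

We do not claim a necessary condition for normality outside Condition~\ref{CERV}.

\section{Extreme value index estimation}\label{sec5}

In this section $k$ is intermediate and $s=\xi_{n-k,n}$. Suppose first that both tails are heavy, and take $\varphi=h_\theta$ in \eqref{standard}, with $\theta<1/\gamma_F$. Since
\[
\psi_s(yz)-\psi_s(y)=u_s(y)^\theta\,h_\theta(u_{sy}(z)),
\]
Condition~\ref{CERV} holds with $\beta=\theta\gamma_H$ and $a_s(y)=\gamma_Hu_s(y)^\theta$. The rates become explicit if, for some positive constants $C_F$ and $C_G$,
\begin{equation}\label{power}
\bar F(x)\sim C_Fx^{-1/\gamma_F},\qquad\bar G(x)\sim C_Gx^{-1/\gamma_G}.
\end{equation}
The choice $\theta=0$ gives the censored Hill estimator $\hat\gamma_k=S_{k,n}(\log)$ of \cite{ww,br}.

\begin{corollary}\label{Chill}
Let both tails be heavy. Then
\[
\hat\gamma_k-m_s=v_{k,s}\,\zeta_n-\gamma_H\,\epsilon_n(\log k)\,\Xi_n,\qquad(\zeta_n,\Xi_n)\tod(\zeta,\Pi_0).
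\]
If $p<1/2$, then $v_{k,s}=o_P(\epsilon_n\log k)$. Under \eqref{power}, for every $p\le1/2$,
\[
\frac{k^p}{\log k}\,(\hat\gamma_k-m_s)\tod-\gamma_H\Pi_0 .
\]
\end{corollary}

Thus under heavy censoring the leading error is a downward one, and it is present exactly when the largest observation is censored.

Now put $D_j=\psi_s(V_j)-\psi_s(V_{j+1})$. Then $\tilde S_{k,n}=\sum_{j=1}^kP_jD_j$, which for $\theta=0$ is the second estimator of \cite{ww}. The statistic of \cite{bww} is
\[
\hat T_k=\sum_{j=2}^kP_{j-1}D_j,
\]
and their estimator of $\gamma_F$ is $\hat T_k/(1+\theta\hat T_k)$. Their tuning parameter is $-\theta$, and their index $p_\beta$ is our $\kappa=p-\theta\gamma_H$.

\begin{corollary}\label{Cbww}
Let both tails be heavy. Then $(\hat T_k-m_s)/v_{k,s}$ converges in law to $\mathcal N(0,1)$ if $\kappa=1/2$, and to $\Theta'/\sigma$ if $\kappa<1/2$. Under \eqref{power} this reads
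\begin{align*}
\sqrt{k/\log k}\,(\hat T_k-m_s)&\tod\mathcal N(0,4p\gamma_H^2)&&\text{if }\kappa=1/2,\\
k^\kappa(\hat T_k-m_s)&\tod\gamma_H\Theta'/\kappa&&\text{if }\kappa<1/2.
\end{align*}
The same holds for $\tilde S_{k,n}$, with $\Theta$ in place of $\Theta'$.
\end{corollary}

\begin{remark}
Suppose that, besides \eqref{power}, $\bar F(x)=C_Fx^{-1/\gamma_F}(1+O(x^{-\nu}))$ with $\nu>0$. Then, with $t=Z_{n-k,n}$,
\[
m_s=\int_1^\infty x^{\theta-1}\bar F^t(x)\dd x=\frac{\gamma_F}{1-\theta\gamma_F}+O_P\big((k/n)^{\nu\gamma_H}\big).
\]
Under the model and the growth condition on $k$ used in \cite{bww}, the last term is $O_P(k^{-1/2})$. It is then negligible in Corollary~\ref{Cbww}, and the delta method transfers the limits to the estimator of $\gamma_F$. So the conjectured normality holds for $\kappa=1/2$ and fails for every $\kappa<1/2$. The conjectured rate $k^{-p}$ for $\theta=0$ and $p<1/2$ is correct.
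\end{remark}

Finally, let $\gamma_F\in\mathbb R$. The censored version \cite{br} of the moment estimator \cite{deh} is
\[
\hat\gamma_k^M=M_1+1-\tfrac12\big(1-M_1^2/M_2\big)^{-1},\qquad M_j=S_{k,n}(\log^j).
\]
With $q$ from \eqref{logU}, let $q_s=q(1/\bar F(U_H(s)))$ and $f_s=q_s^{-1}\log u_s$. Then
\[
\hat\gamma_k^M=\Phi_s\big(S_{k,n}(f),S_{k,n}(f^2)\big),\qquad\Phi_s(x_1,x_2)=q_sx_1+1-\tfrac12\big(1-x_1^2/x_2\big)^{-1}.
\]
Let $\gamma(s)$ and $(c_{s,1},c_{s,2})$ be the value and the gradient of $\Phi_s$ at $(\int f_s\dd F_s,\int f_s^2\dd F_s)$. Put $\chi_s=c_{s,1}f_s+c_{s,2}f_s^2$.

\begin{theorem}\label{Tmoment}
Let $F$ be in a max-domain of attraction with index $\gamma_F\in\mathbb R$, and let $\tau_F>0$.
\begin{enumerate}
\item[(i)] If $\epsilon_n\to0$, in particular under Condition~\ref{CRV}, then $\hat\gamma_k^M\toP\gamma_F$.
\item[(ii)] Under Condition~\ref{CRV}, the family $\chi$ satisfies Condition~\ref{CERV} with $\kappa=p(1-\gamma_-)$. With $v_{k,s}$ and $\zeta$ those of $\chi$,
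\[
\hat\gamma_k^M-\gamma(s)=v_{k,s}\,\zeta_n-\epsilon_nf_s(k)^2\,\Xi_n,\qquad
(\zeta_n,\Xi_n)\tod\Big(\zeta,\ \tfrac12(1-\gamma_-)^2(1-4\gamma_-^2)\,\Pi_0\Big).
\]
The ratio $v_{k,s}/(\epsilon_nf_s(k)^2)$ tends in probability to $0$ if $p<1/2$ and to $\infty$ if $p>1/2$.
\end{enumerate}
\end{theorem}

For $\gamma_F=-1/2$ the coefficient of $\Pi_0$ vanishes. In that case the proof gives $\hat\gamma_k^M-\gamma(s)=S_{k,n}(\chi)-\int\chi_s\dd F_s+o_P(v_{k,s})$, so Theorem~\ref{Tlimit} supplies the finer behaviour.

\appendix

\section{Proofs of Section~\ref{sec3}}\label{appA}

\subsection*{Notation and basic estimates}

We work under $\pr_{k,s}$ and drop the subscripts $k,s$ where possible, so that $F$ stands for $F_s$ unless the original scale is mentioned. Constants $c,C,C_K$ may change from line to line. Let $R(y)=\#\{j\le k:V_j\ge y\}$, and let $(\mathcal F_y)$ be the filtration generated by the observations up to $y$. The processes
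\begin{align*}
M(y)&=\#\{j\le k:V_j\le y,\ d_j=1\}-\int_1^yR\,\pi\,\frac{\dd u}u,\\
M^0(y)&=\#\{j\le k:V_j\le y,\ d_j=0\}-\int_1^yR\,(1-\pi)\,\frac{\dd u}u
\end{align*}
are martingales whose predictable variations are the subtracted integrals \cite{abgk}. For bounded predictable $f$, the quadratic variation of $\int f\dd M$ is $\int f^2R\dd\Lambda+\int f^2\dd M$. The Burkholder--Davis--Gundy inequality therefore gives
\begin{equation}\label{bdg}
\E\sup_{y\le b}\Big(\int_1^yf\dd M\Big)^4\le C\,\E\Big(\int_1^bf^2R\dd\Lambda\Big)^2+C\,\E\int_1^bf^4R\dd\Lambda,
\end{equation}
and likewise for $M^0$.

Let $\G$ be the product-limit estimator of $G$. Put $A(y)=yR(y)/k$ and, for $y\le V_1$, $Q(y)=\bar G(y)/\bar\G(y-)$. From $\bar\F(y-)\bar\G(y-)=R(y)/k$ we get
\begin{equation}\label{QAF}
\bar\F(y-)=Q(y)A(y)\bar F(y),\qquad y\le V_1 .
\end{equation}
Let $\mu=B/\bar F$ and $e=\mu-\psi$, so that $g=\bar Fe$ and $\dd\mu=e\dd\Lambda$. The first lemma is a form of the representation in \cite{gill,akritas}.

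\begin{lemma}\label{Lid}
Let $\mathcal M(b)=-k^{-1}\int_1^bygQ\dd M$. For $b\le V_1$,
\begin{equation}\label{id1}
\int_{[1,b]}\psi\dd\F+\bar\F(b)\mu(b)-m=\mathcal M(b).
\end{equation}
Moreover,
\begin{equation}\label{id2}
r_{k,n}=-\frac1k\int_1^{V_1}yg\,(Q-1)\dd M-P_0\,\mu(V_1).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{id1} vanishes at $b=1$. Its differential is
\[
(\psi-\mu)\dd\F+\bar\F(y-)e\dd\Lambda=-e\,\bar\F(y-)R^{-1}\dd M,
\]
which equals $\dd\mathcal M$ by \eqref{QAF}. Next, $yB(y)=m+\int_1^y(B-\bar F\psi\pi)\dd u$ and $1/\bar G(y)=y\bar F(y)$. Hence
\begin{equation}\label{Wform}
W(y,d)=m-d\,yg(y)+\int_1^yg\pi\dd u .
\end{equation}
The average of the $W(V_j,d_j)$ is thus $m-k^{-1}\int_1^{V_1}yg\dd M$. Combining this with \eqref{id1} at $b=V_1$ gives \eqref{id2}.
\end{proof}

For $K\ge2$ let $J_K(y)$ be the indicator that $y\le V_1$ and that $Q,A\in[1/K,K]$ on $[1,y]$. This process is predictable and vanishes for $y>Kk$. On the event $\Omega_K=\{J_K(V_1)=1\}$,
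\begin{equation}\label{good}
\frac k{Kj}\le V_j\le\frac{Kk}j\quad(j\le k),\qquad K^{-2}\le\frac{\bar\F(y-)}{\bar F(y)}\le K^2\quad(y\le V_1).
\end{equation}

\begin{lemma}\label{Lloc}
The following hold uniformly in $k$ and in the distributions.
\begin{enumerate}
\item[(a)] $\pr(\Omega_K)\to1$ as $K\to\infty$.
\item[(b)] $\E\sup_{u\le y}J_K(u)(Q(u)-1)^4\le C_K(y/k)^2$.
\item[(c)] If $b/k\to0$, then $\pr(V_1>b)\to1$ and $\sup_{u\le b}(|Q(u)-1|+|A(u)-1|)\toP0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[1,V_1]$ we have $\dd(\bar\G/\bar G)=-(QR)^{-1}\dd M^0$, and similarly for $\bar\F/\bar F$. Stopped at $V_1$, both ratios are nonnegative local martingales starting at $1$. Each therefore exceeds a level $x$ with probability at most $1/x$. Also, $A(y)$ is the ratio of a uniform empirical cdf to its argument $1/y$, so $\sup_{y\le V_1}(A+1/A)$ is tight uniformly in $k$ \cite[Section 10.3]{sw}. Together with \eqref{QAF} this proves (a).

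Let $L(y)=-\int_1^yJ_K(QR)^{-1}\dd M^0$. When $J_K(y)=1$ we have $L(y-)=1/Q(y)-1$. Where the integrand is nonzero it is at most $K^2u/k$, and there $R(u)\le Kk/u$ and $u\le Kk$. So \eqref{bdg} yields
\begin{equation}\label{L4}
\E\sup_{u\le y}L(u)^4\le C_K(y/k)^2,
\end{equation}
which proves (b). Finally, $A(y+)$ is a martingale with mean $1$ and variance at most $y/k$. Doob's inequality gives the claims of (c) about $A$ and $V_1$. The claim about $Q$ follows from (a) and (b).
\end{proof}

\subsection*{The decomposition}

\begin{proof}[Proof of Theorem~\ref{Tkey}(i)]
We may assume $\rho<\infty$. Since $\Psi$ is nonincreasing,
\begin{equation}\label{Psirho}
y\Psi(y)\le\sqrt2\,k\rho\quad(y\le k),\qquad\int_0^{Kk}\Psi^2y\dd y\le K^2k^2\rho^2 .
\end{equation}
We have $|g|\le\Psi$. By Lemma~\ref{Lloc}(b), for $1\le b\le Kk$,
\begin{equation}\label{remvar}
\E\Big(\frac1k\int_b^\infty J_K\,yg\,(Q-1)\dd M\Big)^2\le\frac Kk\int_b^{Kk}g^2\,\E[J_K(Q-1)^2]\dd y\le\frac{C_K}{k^2}\int_b^{Kk}\Psi^2y\dd y .
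\end{equation}
For $b=1$ this is at most $C_K\rho^2$. On $\Omega_K$, \eqref{good} gives
\begin{equation}\label{boundary}
P_0|\mu(V_1)|\le K^2\Psi(k/K)\le\sqrt2K^3\rho .
\end{equation}
Choose $K$ with $\pr(\Omega_K^c)\le\varepsilon/2$ and apply Chebyshev's inequality in \eqref{id2}.
\end{proof}

The lower bounds use the interaction between the two largest observations, which a sum cannot reproduce.

\begin{lemma}\label{Ladd}
Assume Condition~\ref{CRV} with $p<1$, and Condition~\ref{Cmon}. Suppose that along a sequence with $k,s\to\infty$ we have $S_{k,n}-\sum_{j\le k}w_{k,s}(V_j,d_j)=o_P(\eta)$, for some numbers $\eta=\eta_{k,s}>0$. Then $\bar F(k)\psi(ck)=o(\eta)$ for every $c>0$.
\end{lemma}

\begin{proof}
By monotonicity, $|\psi|\ge|\psi(ck)|$ on one of the intervals $(ck/2,ck)$ and $(ck,2ck)$. Call it $I$. Condition on the event that exactly two observations exceed $ck/4$, whose probability has a positive limit. These two observations are then i.i.d.\ and independent of the lower ones.

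Draw independent copies $O_1,O_1',O_2,O_2'$ from their law. Keeping the lower observations fixed, form the four samples with top pairs $(O_1,O_2)$, $(O_1',O_2)$, $(O_1,O_2')$ and $(O_1',O_2')$. Combine them with signs $+,-,-,+$. The sums of $w_{k,s}$ cancel, so the signed sum of the four EKM integrals is $o_P(\eta)$.

Consider the event that $O_1,O_1'$ lie in $I$, that $O_2,O_2'$ lie in $(ck/4,ck/2)$, and that exactly the primed copies are censored. By \eqref{weak} and $0<p<1$, its probability is bounded away from zero. The top pair contributes
\[
\bar\F(ck/4)\Big\{\frac{d_2}2\psi(V_2)+\Big(1-\frac{d_2}2\Big)d_1\psi(V_1)\Big\}
\]
to an EKM integral. On this event the signed sum therefore equals $-\frac12\bar\F(ck/4)\psi(y)$, where $y\in I$ is the position of $O_1$.

The factor $\bar\F(ck/4)$ depends only on the lower observations. By \eqref{good}, for a large fixed $K$ it is at least $K^{-2}\bar F(ck/4)$ with conditional probability at least $1/2$. As $\bar F(ck/4)\asymp\bar F(k)$, the claim follows.
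\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tkey}(ii)]
We may take $y_0\ge2$. All estimates below are for large $k$ and $s$.

\emph{Step 1: comparing $\Psi$ with $B$.} Let $z\ge2y_0$. If $|\psi|$ is nondecreasing on $[y_0,\infty)$, then $\bar F(z)|\psi(z)|\le|B(z)|$. If it is nonincreasing, then
\[
|B(z/2)|\ge|\psi(z)|\big(\bar F(z/2)-\bar F(z)\big)\ge c\bar F(z)|\psi(z)|.
\]
Since $|B|$ is nonincreasing on $[y_0,\infty)$, in both cases
\begin{equation}\label{PsiB}
\Psi(y)\le C|B(y/2)|,\qquad y\ge2y_0 .
\end{equation}
Local boundedness then gives $\Psi(1)\le C+C|B(2y_0)|$. Hence $k^2\rho^2\le C+C\int_{y_0}^kB^2y\dd y$.

Choose $y_1\in(1,2]$ and $y_2$ such that $\psi_\circ$ is not a.e.\ zero on $[y_1,y_2]$. By \eqref{weak}, on this interval $B(y_1)-B(y)$ converges boundedly to the nonconstant function $\int_{y_1}^y\psi_\circ(u)\,pu^{-p-1}\dd u$. So $\int_{y_1}^{y_2}B^2\dd y$ stays away from zero, and
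\begin{equation}\label{rhoB}
0<k^2\rho^2\le C\int_{y_1}^kB^2y\dd y<\infty .
\end{equation}

Suppose the theorem is false. Then $r_{k,n}=o_P(\rho)$ along some sequence with $k,s\to\infty$, and we work along that sequence.

\emph{Step 2: the range $y\asymp k$ is negligible.} By Lemma~\ref{Ladd} and monotonicity, $\bar F(y)\psi(y)=o(\rho)$ uniformly for $y/k$ in compact subsets of $(0,\infty)$. In that range both $B(y)$ and $g(y)$ therefore equal $B(k)+o(\rho)$.

Condition on exactly one observation exceeding $k$, an event whose probability tends to $e^{-1}$. Draw that observation twice independently. With probability bounded away from zero both copies are censored, one at $y\in(k,2k)$ and the other at $y'\in(3k,4k)$. The two EKM integrals then coincide. By \eqref{Wform}, the two remainders differ by
\[
\frac1k\int_y^{y'}g\pi\dd u=\big(B(k)+o(\rho)\big)\frac1k\int_y^{y'}\pi\dd u .
\]
The last factor is at least $p+o(1)$, so $B(k)=o(\rho)$. By \eqref{PsiB}, $\Psi(ck)=o(\rho)$ for every $c>0$. We can thus choose $b\to\infty$ with
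\[
b/k\to0,\qquad\Psi(b)=o(\rho).
\]

\emph{Step 3: passing to second moments.} Put $J=J_2$ and $X=k^{-1}\int_1^bJ\,yg\,(Q-1)\dd M$. By Lemma~\ref{Lloc}(c), $\pr(J(b)=1)\to1$. Hence \eqref{id2}, \eqref{remvar} and \eqref{boundary} give $X=-r_{k,n}+o_P(\rho)=o_P(\rho)$. By \eqref{bdg}, Minkowski's inequality, Lemma~\ref{Lloc}(b) and \eqref{Psirho},
\[
\E X^4\le C\Big(\frac1{k^2}\int_1^b\Psi^2y\dd y\Big)^2+\frac C{k^5}\int_1^b\Psi^4y^4\dd y\le C\rho^4 .
\]
So $X^2/\rho^2$ is uniformly integrable, and $\E X^2=o(\rho^2)$.

\emph{Step 4: a lower bound for $\E X^2$.} Take $L$ as in \eqref{L4} with $K=2$. For $y_1\le y\le b$, \eqref{weak} and $p<1$ give
\[
\E L(y)^2=\E\int_1^y\frac{J\,(1-\pi)}{Q^2R}\,\frac{\dd u}u\ge\frac{\pr(J(b)=1)}{8k}\int_{y/y_1}^y(1-\pi)\dd u\ge\frac{cy}k .
\]
By \eqref{L4} and the Cauchy--Schwarz inequality, $\E[(1-J(y))L(y)^2]=o(y/k)$ uniformly in $y\le b$. Since $J(Q-1)^2\ge JL(y-)^2/4$, we get $\E[J(y)(Q(y)-1)^2]\ge cy/k$. Therefore
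\begin{equation}\label{Xlower}
\E X^2\ge\frac c{k^2}\int_{y_1}^bg^2\pi\,y\dd y .
\end{equation}

\emph{Step 5: a Hardy-type inequality.} Multiplying $\mu(y)=\mu(b)-\int_y^be\dd\Lambda$ by $y\bar F(y)$ gives
\[
yB(y)=\frac{y\bar F(y)}{b\bar F(b)}\,bB(b)-\int_y^b\frac{y\bar F(y)}{u\bar F(u)}\,ug(u)\pi(u)\,\frac{\dd u}u .
\]
By Potter's bounds, $y\bar F(y)/(u\bar F(u))\le2(y/u)^{(1-p)/2}$ for $y\le u$. Young's convolution inequality in $L^2(\dd y/y)$ yields
\[
\int_{y_1}^bB^2y\dd y\le Cb^2B(b)^2+C\int_{y_1}^bg^2\pi\,y\dd y .
\]
Also $\int_b^kB^2y\dd y\le k^2\Psi(b)^2$. With \eqref{rhoB} and \eqref{Xlower} we obtain $\rho^2\le C\Psi(b)^2+C\,\E X^2=o(\rho^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tiff}]
We may assume $\varphi\not\equiv0$. Clearly (a) implies (b).

Assume (b). By Lemma~\ref{Ladd}, $k\bar F_s(k)^2\psi_s(ck)^2\to0$ as $k,s\to\infty$, for each $c>0$. Given $x,t\to\infty$ on the original scale, take $s=1/\bar H(t)$ and $k=\lfloor1/\bar H^t(x)\rfloor$. Then $k\bar F_s(k)^2\sim\bar F^t(x)/\bar G^t(x)$, and eventually $u_s(k/2)\le x\le u_s(2k)$. Eventual monotonicity of $|\varphi|$ gives (c).

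Assume (c) and fix $\varepsilon>0$. Then $\bar F_s(y)|\psi_s(y)|\le\varepsilon y^{-1/2}$ for large $s$ and $y$, and hence $\Psi_s(y)\le3\varepsilon y^{-1/2}$ there. For smaller $y$, $\Psi_s(y)$ is bounded uniformly in large $s$. So $\limsup k\rho^2\le9\varepsilon^2$, and (a) follows from Theorem~\ref{Tkey}(i).
\end{proof}

\subsection*{Normality and consistency}

\begin{lemma}\label{Lgauss}
Let $k\to\infty$ and $0<v<\infty$. Suppose that $\eta_K:=\sup_{y\le Kk}y|g(y)|/k=o(v)$ for every $K\ge1$. Then there are $b=o(k)$ and $\mathcal F_b$-measurable variables $\zeta'\tod\mathcal N(0,1)$ with $\mathcal M(V_1)/v-\zeta'\toP0$.
\end{lemma}

\begin{proof}
Take $b=\max(1,k\eta_1/v)$. Then $b=o(k)$ and
\[
\frac1k\int_b^{Kk}g^2\dd y\le\eta_1^2\,k/b+\eta_K^2=o(v^2).
\]
Let $\zeta'=-(kv)^{-1}\int_1^byg\dd M$. The jumps of this martingale are at most $\eta_1/v\to0$. Its predictable variation $(kv^2)^{-1}\int_1^bg^2A\pi\dd y$ tends to $1$ in probability by Lemma~\ref{Lloc}(c). The martingale central limit theorem \cite[Section II.5]{abgk} gives $\zeta'\tod\mathcal N(0,1)$.

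On $\Omega_K\cap\{V_1>b\}$, the difference $\mathcal M(V_1)-v\zeta'$ equals $-k^{-1}\int J_K\,yg\,(Q-\mathbf 1(y\le b))\dd M$. By Lemma~\ref{Lloc}(b), this integral has second moment at most $C_K\{v^2b/k+k^{-1}\int_b^{Kk}g^2\dd y\}=o(v^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclt}]
By \eqref{Psirho}, $\eta_K\le\sqrt2K\rho=o(v)$. The limit follows from \eqref{id1} at $b=V_1$, \eqref{boundary} and Lemma~\ref{Lgauss}.

Under (c) we have shown that $\sqrt k\rho\to0$ and $\Psi_s(y)\le Cy^{-1/2}$. Hence $g_s$ converges, boundedly on compact sets, to the function $g_\circ$ built from $\varphi(y^{\gamma_H})$ and the tail $y^{-p}$. Since $\dd\mu=e\dd\Lambda$, the function $g_\circ$ vanishes identically only if $\varphi$ is constant. Otherwise $\liminf kv^2>0$ by \eqref{weak}, and so $\rho=o(v)$.
\end{proof}

\begin{lemma}\label{Lcons}
Let $k$ be intermediate and $\epsilon_n\to0$. Put $\bar F_s^{\leftarrow}(u)=\inf\{y:\bar F_s(y)\le u\}$. If $\phi_s=\psi_s\circ\bar F_s^{\leftarrow}$ converges to $\phi$ in $L^1(0,1)$, then $S_{k,n}(\psi)\toP\int_0^1\phi\dd u$.
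\end{lemma}

\begin{proof}
By \eqref{epsn} it suffices to consider deterministic sequences with $s\to\infty$ and $\bar F_s(k)\to0$. The supermartingale property of $\bar\F/\bar F_s$ gives the inequality of \cite{mauro}:
\[
\E\int|f|\dd\F=\int|f(y)|\,\E\big[\bar\F(y-)\mathbf 1(y\le V_1)\big]\Lambda(\dd y)\le\int|f|\dd F_s .
\]
Moreover $\psi_s=\phi_s\circ\bar F_s$ holds $F_s$-a.e., and $\bar F_s$ maps $F_s$ to the uniform law. By approximation in $L^1(0,1)$ we may therefore assume $\phi_s=\phi=\mathbf 1_{[u,1]}$ with $0<u<1$.

The integral is then a.s.\ equal to $\F(b)$, where $\bar F_s(b)=u$. Eventually $b\le k$. As $y\bar F_s(y)$ is nondecreasing, $b/k\le\bar F_s(k)/u\to0$. Now \eqref{QAF} and Lemma~\ref{Lloc}(c) give $\F(b)\toP1-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcons}]
We use the original scale. Let $t=U_H(s)$ and $w=1/\bar F(t)$. Then
\begin{equation}\label{quant}
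U_H\big(s\bar F_s^{\leftarrow}(u)\big)=U_F(w/u)\quad\text{for a.e. }u\in(0,1),
\end{equation}
because both sides are upper quantile functions of $X_1$ given $X_1>t$. Thus $\phi_s(u)=\varphi(U_F(w/u)/t)$ a.e., and this tends to $\varphi(u^{-\gamma_F})$ for a.e.\ $u$. The $L^1$ norms converge by assumption, so the convergence holds in $L^1$ and Lemma~\ref{Lcons} applies.

Conversely, let $\epsilon_n\ge c>0$ along a subsequence. By regular variation there is $x_0$ with $\pr(U_H(n)\le x_0Z_{n-k,n})\to1$ along it. Also $\pr(Z_{n,n}\le U_H(n))\to e^{-1}$. For $\varphi(x)=\min\{1,(x-x_0)_+\}$ we get $S_{k,n}(\varphi)=0$ with probability at least $e^{-1}+o(1)$, while $\int\varphi\dd F^\circ>0$.
\end{proof}

\section{Proofs of Section~\ref{sec4}}\label{appB}

\begin{lemma}\label{Lrv}
Assume Conditions~\ref{CRV} and~\ref{CERV}. As $s,y\to\infty$, we have $e(y)\sim a(y)/\kappa$, and $g(yz)/g(y)\to z^{-\kappa}$ locally uniformly in $z>0$. As $k,s\to\infty$, we have $v=k^{-\min(\kappa,1/2)+o(1)}$, and the following hold.
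\begin{enumerate}
\item[(a)] If $j\in\{1,2\}$ and $j\kappa<1$, then $k\,g(k)^j\to\infty$ and
\[
\lim_{\varepsilon\downarrow0}\ \limsup\ \frac1{k\,g(k)^j}\int_1^{\varepsilon k}|g|^j\dd y=0 .
\]
\item[(b)] If $\kappa<1/2$, then $v\sim\sigma g(k)$.
\item[(c)] If $\kappa\ge1/2$, then $\sup_{y\le Kk}y|g(y)|/k=o(v)$ for every $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalizing $\psi(2yz)-\psi(yz)$ once by $a(y)$ and once by $a(yz)$ shows that $a(yz)/a(y)\to z^\beta$ locally uniformly. Fix a small $\varepsilon>0$. Iterating over dyadic steps gives $y_*$ such that, for $s,y\ge y_*$ and $z\ge1$,
\begin{equation}\label{potter}
\tfrac12z^{\beta-\varepsilon}\le\frac{a(yz)}{a(y)}\le2z^{\beta+\varepsilon},\qquad|\psi(yz)-\psi(y)|\le Ca(y)z^{\max(\beta,0)+\varepsilon}.
\end{equation}
Since $\max(\beta,0)<p$, Potter's bounds for $\bar F_{sy}$ justify the limit
\[
\frac{e(y)}{a(y)}=\int_1^\infty\frac{\psi(yz)-\psi(y)}{a(y)}F_{sy}(\dd z)\to\int_1^\infty h_\beta(z)\,pz^{-p-1}\dd z=\frac1\kappa .
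\]
This gives the limit for $g=\bar Fe$. After enlarging $y_*$, the first bound in \eqref{potter} also holds for $g$, with $-\kappa$ in place of $\beta$.

By Condition~\ref{CERV}, $a_s(y_*)$ stays away from $0$. It is also bounded, being comparable to $\psi_s(2y_*)-\psi_s(y_*)$. Hence $g_s(y_*)\asymp1$, and $g_s$ is bounded on $[1,2y_*]$. It follows that $g(k)=k^{-\kappa+o(1)}$, and the Potter bounds give (a). Applying \eqref{weak} on dyadic blocks gives $kv^2\ge c$ and the stated order of $v$.

By \eqref{weak},
\[
\frac1{k\,g(k)^2}\int_{\varepsilon k}^kg^2\pi\dd y\to p\int_\varepsilon^1u^{-2\kappa}\dd u .
\]
With (a) this proves (b). For $\kappa\ge1/2$ it shows that $g(k)=o(v)$, which settles (c) on $[\varepsilon k,Kk]$. For $2y_*\le y\le k$ we have $yg(y)^2\le C\int_{y/2}^yg^2\pi\dd u\le Ckv^2$. The bound $yg(y)^2\le Ckv^2$ also holds for $y\le2y_*$, because $kv^2\ge c$. So $(yg(y)/k)^2\le C\varepsilon v^2$ on $[1,\varepsilon k]$, and (c) follows.
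\end{proof}

\begin{lemma}\label{Ledge}
Assume Condition~\ref{CRV}, and let $k,s\to\infty$ and $1\le b=o(k)$. Let $\zeta'$ be $\mathcal F_b$-measurable and converge in law. Then for every $N$, jointly with $\zeta'$,
\[
\big(k/V_j,\ d_j,\ P_{j-1}/\bar F(k)\big)_{j\le N}\tod(\Gamma_j,\Delta_j,\Pi_{j-1})_{j\le N},
\]
and this limit is independent of the limit of $\zeta'$.
\end{lemma}

\begin{proof}
Given $\mathcal F_b$, the $R'=R(b+)$ observations above $b$ are i.i.d. On $0<u_1<\dots<u_N<k/b$, the conditional density of $(k/V_j,d_j)_{j\le N}$ is
\[
\frac{R'!}{(R'-N)!}\Big(\frac bk\Big)^N\Big(1-\frac{u_Nb}k\Big)^{R'-N}\ \prod_{j\le N}\pi(k/u_j)^{d_j}\big(1-\pi(k/u_j)\big)^{1-d_j}.
\]
Since $R'b/k\toP1$, the factor before the product tends to $e^{-u_N}$ locally uniformly, in probability. By \eqref{weak}, the product converges weakly to $\prod_jp^{d_j}(1-p)^{1-d_j}$. So the conditional law converges in probability to the law of $(\Gamma_j,\Delta_j)_{j\le N}$. As this law is not random, we obtain joint convergence with $\zeta'$ and independence.

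For $j<N'$, \eqref{QAF} gives
\[
\frac{P_j}{\bar F(k)}=Q(V_{N'})A(V_{N'})\cdot\frac{\bar F(V_{N'})}{\bar F(k)}\prod_{i=j+1}^{N'}\Big(1-\frac{d_i}i\Big).
\]
For fixed $N'$, the expression after the dot converges, jointly with the variables above, to $\Gamma_{N'}^p\prod_{i=j+1}^{N'}(1-\Delta_i/i)$. This tends a.s.\ to $\Pi_j$ as $N'\to\infty$. Since $V_{N'}/k\tod1/\Gamma_{N'}$, Lemma~\ref{Lloc}(c) gives
\[
\lim_{N'\to\infty}\ \limsup_{k,s\to\infty}\ \pr\big(|Q(V_{N'})A(V_{N'})-1|>\varepsilon\big)=0\quad\text{for every }\varepsilon>0.
\]
The approximation theorem for weak convergence \cite[Theorem 3.2]{bill} completes the proof.
\end{proof}

\begin{lemma}\label{Ltheta}
Let $\kappa<1/2$. The limits in \eqref{Theta} exist a.s. None of the variables $\Theta$, $\Theta'$ and $\Theta-\Pi_0\{\kappa h_\beta(1/\Gamma_1)+x\}$, $x\in\mathbb R$, is constant or normal.
\end{lemma}

\begin{proof}
Fix $\alpha\in(\kappa,1/2)$. For $N\ge2$ let $\mathcal E_N$ be the event that, for all $j\ge N$, both $|\Gamma_j-j|$ and $|\sum_{i\le j}(\Delta_i-p)|$ are at most $\frac12j(N/j)^\alpha$. Chernoff's bounds give
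\[
\pr(\mathcal E_N^c)\le C\sum_{j\ge N}\exp\{-cj(N/j)^{2\alpha}\}\le Ce^{-c'N}.
\]
On $\mathcal E_N$, summation by parts shows for $j\ge N$ that
\[
\log(\Pi_j/j^p)=-\sum_{i>j}(\Delta_i-p)/i+O(1/j)=O\big((N/j)^\alpha\big).
\]
Consequently $|\Pi_j-u^p|+|\Pi_{j-1}-u^p|\le CN^\alpha u^{p-\alpha}$ for $u\in[\Gamma_j,\Gamma_{j+1}]$ and $j\ge N$. Now
\begin{align*}
\kappa\sum_{j=N}^{N'}\Pi_jI_j-\Pi_{N'}\Gamma_{N'+1}^{-\beta}
={}&-\Gamma_N^\kappa+\kappa\sum_{j=N}^{N'}\int_{\Gamma_j}^{\Gamma_{j+1}}(\Pi_j-u^p)u^{-\beta-1}\dd u\\
&-(\Pi_{N'}-\Gamma_{N'+1}^p)\Gamma_{N'+1}^{-\beta}.
\end{align*}
Since $\alpha>\kappa$, on $\mathcal E_N$ this converges as $N'\to\infty$, and the limit has modulus at most $CN^\kappa$. The same holds with $\Pi_{j-1}I_j$ in the sum. Hence $\Theta$ and $\Theta'$ exist a.s.

On $\{\Delta_1=1\}$ we have $\Pi_0=0$. There, the first and third variables equal $\kappa\Pi_1h_\beta(1/\Gamma_1)$ plus a function of the marks and of $(\Gamma_j)_{j\ge2}$. Given these, $\Gamma_1/\Gamma_2$ is uniform on $(0,1)$. Likewise, $\Theta'$ equals $\kappa\Pi_1h_\beta(1/\Gamma_2)$ plus a function of the marks and of $(\Gamma_j)_{j\ge3}$, given which $\Gamma_2/\Gamma_3$ has density $2u$. So none of the variables is constant.

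If $\beta\ge0$, then $h_\beta\ge\log$. The same representations show that each variable exceeds a large level $z$ with probability at least $ce^{-Cz}$, which excludes normality.

If $\beta<0$, we use the left tail. The terms with $j<N$ in \eqref{Theta} are nonnegative. On $\mathcal E_N$ we have $\Gamma_N\ge1$, so $\Pi_0h_\beta(1/\Gamma_1)\le\sum_{j<N}\Pi_jI_j$. Also $\Pi_0\le\Pi_N\le CN^p\le CN^\kappa$. Each variable is therefore below $-CN^\kappa$ with probability at most $Ce^{-c'N}$. As $2\kappa<1$, no nondegenerate normal law has so light a tail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlimit}]
The statements on $v$ are in Lemma~\ref{Lrv}. The last two coordinates converge by Lemma~\ref{Ledge} and Condition~\ref{CERV}, jointly with the approximations below.

Let $\kappa\ge1/2$. By \eqref{id1}, $\tilde S_{k,n}-m=\mathcal M(V_1)-P_0e(V_1)$. Lemmas~\ref{Lrv} and~\ref{Ledge} give $P_0e(V_1)=O_P(g(k))=o_P(v)$. By Lemma~\ref{Lrv}(c), Lemma~\ref{Lgauss} applies. Using its $b$ and $\zeta'$ in Lemma~\ref{Ledge} proves (i).

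Let $\kappa<1/2$, and write $D_j=\psi(V_j)-\psi(V_{j+1})$. Apply \eqref{id1} at $b=V_{N+1}$ and sum the top $N$ terms by parts. This gives
\begin{equation}\label{split}
\tilde S_{k,n}-m=\mathcal M(V_{N+1})+\Big\{\sum_{j=1}^NP_jD_j-P_Ne(V_{N+1})\Big\}.
\end{equation}
By Lemmas~\ref{Lrv} and~\ref{Ledge}, the term in braces, divided by $g(k)=\bar F(k)e(k)$, converges in law to $\kappa\sum_{j\le N}\Pi_jI_j-\Pi_N\Gamma_{N+1}^{-\beta}$. This tends to $\Theta$ as $N\to\infty$. On $\Omega_K$,
\[
|\mathcal M(V_{N+1})|\le\sup_{b\le Kk/N}\Big|\frac1k\int_1^bJ_K\,ygQ\dd M\Big| .
\]
By Doob's inequality the right side has second moment at most $C_Kk^{-1}\int_1^{Kk/N}g^2\dd y$. By Lemma~\ref{Lrv}(a), $\mathcal M(V_{N+1})/g(k)$ therefore vanishes in probability when first $k,s\to\infty$ and then $N\to\infty$. Now \cite[Theorem 3.2]{bill} and $v\sim\sigma g(k)$ prove (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cnormal}]
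Sufficiency is immediate from Theorem~\ref{Tlimit}(i). For necessity put $\eta=v+\bar F(k)|\psi(k)|$. Take any subsequence on which $v/\eta\to\lambda$ and $\bar F(k)\psi(k)/\eta\to\lambda'$, so that $\lambda+|\lambda'|=1$. Along it, $(S_{k,n}-m)/\eta$ converges in law to
\[
\lambda\zeta-\lambda'\Pi_0\quad\text{if }\kappa\ge\tfrac12,\qquad
\frac\lambda\sigma\big\{\Theta-\kappa\Pi_0h_\beta(1/\Gamma_1)\big\}-\lambda'\Pi_0\quad\text{if }\kappa<\tfrac12 .
\]
Since $p<1$, $\Pi_0$ is neither constant nor normal. The first limit is thus nondegenerate, and by Cram\'er's decomposition theorem it is normal only if $\lambda'=0$. The second is nondegenerate and not normal, by Lemma~\ref{Ltheta}. The convergence of types theorem completes the proof.
\end{proof}

\section{Proofs of Section~\ref{sec5}}\label{appC}

As explained in Section~\ref{sec2}, it suffices to derive the limit laws under $\pr_{k,s}$, with $\bar F_s(k)$ in place of $\epsilon_n$.

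\begin{proof}[Proof of Corollaries~\ref{Chill} and~\ref{Cbww}]
Under \eqref{power}, $\bar F_s(y)\sim y^{-p}$ and $g_s(y)\sim\gamma_Hy^{-\kappa}/\kappa$ as $s,y\to\infty$. For $\kappa=1/2$ this gives
\[
kv^2\sim4\gamma_H^2\Lambda_s(k)\sim4p\gamma_H^2\log k .
\]
For $\theta=0$ we have $a_s=\gamma_H$, and $\psi_s(k)\sim\gamma_H\log k$ by Potter's bounds. Corollary~\ref{Chill} and the claims about $\tilde S_{k,n}$ now follow from Theorem~\ref{Tlimit}.

It remains to treat
\[
\tilde S_{k,n}-\hat T_k=P_1D_1+\sum_{j=2}^k(P_j-P_{j-1})D_j .
\]
Since $\psi$ is nondecreasing, $g(y)=\int_y^\infty(\psi(z)-\psi(y))F(\dd z)$ is nonnegative and nonincreasing. Moreover $\bar F(V_j)D_j\le g(V_{j+1})-g(V_j)$. On $\Omega_K$, \eqref{QAF} and \eqref{good} give
\[
0\le P_j-P_{j-1}\le P_j/j\le C_KV_{j+1}\bar F(V_j)/k .
\]
Writing $V_{j+1}=\int_0^\infty\mathbf 1(y<V_{j+1})\dd y$ and telescoping, we obtain
\[
\sum_{j>N}(P_j-P_{j-1})D_j\le\frac{C_K}k\sum_{j>N}V_{j+1}\big(g(V_{j+1})-g(V_j)\big)\le\frac{C_K}k\Big(g(1)+\int_1^{Kk/N}g\dd y\Big).
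\]
By Lemma~\ref{Lrv}(a), this is negligible relative to $g(k)$ when first $k,s\to\infty$ and then $N\to\infty$. The terms with $j\le N$, divided by $g(k)$, converge by Lemma~\ref{Ledge}.

For $\kappa=1/2$ it follows that $\tilde S_{k,n}-\hat T_k=O_P(g(k))=o_P(v)$. For $\kappa<1/2$, subtracting from \eqref{split} replaces $\sum_{j=1}^NP_jD_j$ by $\sum_{j=2}^NP_{j-1}D_j$, up to the negligible sum above. The argument after \eqref{split} then gives the limit $\Theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmoment}]
(i) On the original scale put $w=1/\bar F(U_H(s))$. Then $U_F(w)\le U_H(s)\le U_F(w')$ for all $w'>w$, so $U_F(w)$ may be replaced by $U_H(s)$ in \eqref{logU}. By \eqref{quant} and dominated convergence, $(f_s\circ\bar F_s^{\leftarrow})^j$ tends to $h_{\gamma_-}(1/u)^j$ in $L^1(0,1)$, for $j=1,2$. By Lemma~\ref{Lcons}, $(S_{k,n}(f),S_{k,n}(f^2))$ converges in probability to
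\[
\Big(\frac1{1-\gamma_-},\ \frac2{(1-\gamma_-)(1-2\gamma_-)}\Big),
\]
which is also the limit of $(\int f_s\dd F_s,\int f_s^2\dd F_s)$. As $q_s\to\gamma_+$, both $\hat\gamma_k^M$ and $\gamma(s)$ tend to $\gamma_++\gamma_-=\gamma_F$.

(ii) Put $\beta=p\gamma_-\le0$. By \eqref{logU} and Condition~\ref{CRV}, $f_s(z)\to h_{\gamma_-}(z^p)=p\,h_\beta(z)$ locally uniformly in $z>0$. Since
\[
f_s(yz)-f_s(y)=f_{sy}(z)\,q_{sy}/q_s,
\]
the family $f$ satisfies Condition~\ref{CERV} with $a_s(y)=p\,q_{sy}/q_s$. Monotonicity of $f_s$ and summation of its dyadic increments show that $f_s(y)\to1/|\gamma_-|\in(0,\infty]$ and $f_s(y)=y^{o(1)}$ as $s,y\to\infty$.

For fixed $z<1$ we have $f_s(y)\ge f_s(y)-f_s(yz)\sim a_s(y)|h_\beta(z)|$, and $|h_\beta(z)|\to\infty$ as $z\downarrow0$. Hence $a_s(y)=o(f_s(y))$, and so $f_s(yz)\sim f_s(y)$ locally uniformly in $z$. It follows that $f^2$ satisfies Condition~\ref{CERV} with auxiliary function $2f_sa_s$.

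Differentiating $\Phi_s$ gives
\[
c_{s,1}\to c_1=\gamma_+-2(1-\gamma_-)^2(1-2\gamma_-),\qquad c_{s,2}\to c_2=\tfrac12(1-\gamma_-)^2(1-2\gamma_-)^2 .
\]
Therefore, as $s,y\to\infty$,
\begin{align*}
\frac{c_{s,1}+2c_{s,2}f_s(y)}{f_s(y)}&\to c_1|\gamma_-|+2c_2=(1-\gamma_-)^2(1-2\gamma_-)>0,\\
\frac{\chi_s(y)}{f_s(y)^2}&\to c_1|\gamma_-|+c_2=\tfrac12(1-\gamma_-)^2(1-4\gamma_-^2).
\end{align*}
By the first limit, $\chi$ satisfies Condition~\ref{CERV} with a positive multiple of $f_sa_s$ as auxiliary function. By the second limit and Theorem~\ref{Tlimit}, $S_{k,n}(\chi)-\int\chi_s\dd F_s$ has the stated expansion.

Put $p_*=\min(p,1/2)$, and note that $\kappa\ge p$. Theorem~\ref{Tlimit} gives $S_{k,n}(f^j)-\int f_s^j\dd F_s=O_P(k^{-p_*+o(1)})$ for $j=1,2$. Taylor's formula then yields
\[
\hat\gamma_k^M-\gamma(s)=S_{k,n}(\chi)-\int\chi_s\dd F_s+O_P(k^{-2p_*+o(1)}).
\]
Since $v+\bar F_s(k)f_s(k)^2=k^{-p_*+o(1)}$, the last term can be absorbed into $\zeta_n$ and $\Xi_n$. If $\gamma_F=-1/2$, then $\kappa=3p/2$ and $2p_*>\min(\kappa,1/2)$, so that term is even $o_P(v)$.

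It remains to compare the two rates. If $\kappa<1/2$, then $p<1/2$ and $v\asymp f_s(k)a_s(k)\bar F_s(k)=o(\bar F_s(k)f_s(k)^2)$. If $\kappa\ge1/2$, then $v=k^{-1/2+o(1)}$, while $\bar F_s(k)f_s(k)^2=k^{-p+o(1)}$. The last claim follows.
\end{proof}

\end{document}
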